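\documentclass{llncs}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,booktabs}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\init}{\mathrm{in}}
\newcommand{\cc}[1]{\textsf{#1}}

\begin{document}
\title{The Exact Complexity of Lower-bounded Average-energy Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In a lower-bounded average-energy game, a controller must keep a counter non-negative while keeping its long-run average below a threshold. Bouyer, Hofman, Markey, Randour and Zimmermann placed these games between \cc{EXPSPACE} and \cc{2EXPTIME}.

We prove that they are \cc{EXPSPACE}-complete, and that even the optimal threshold can be computed in exponential space. With unary weights and a binary threshold, they are \cc{PSPACE}-complete. Optimal strategies need energy and memory $2^{\Theta(|S|\cdot W)}$ in the worst case, where $S$ is the set of states and $W$ the largest absolute weight.

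We also show that the one-player problem is \cc{PSPACE}-complete, where only \cc{NP}-hardness was known. Finally, our method decides pushdown games in which the average stack height is to be minimized.
\end{abstract}

\section{Introduction}

Games on weighted graphs model a controller $P_0$ that manages a resource against an environment $P_1$. The sum of the weights seen so far, called the energy level, is the amount currently in store. Energy objectives~\cite{BFLMS} ask that the store never run dry. When storage is itself costly, as for the hydraulic accumulator of~\cite{CJLRR}, one also wants the level to be low on average. This is the average-energy objective of~\cite{BMRLL}.

For a small example, take a single state of $P_0$ with two loops, of weights $3$ and $-2$. By consuming whenever he can, $P_0$ produces the levels $(3,1,4,2,0)^\omega$, whose average is~$2$. This is optimal, since any five consecutive levels are distinct modulo~$5$. The strategy must track the energy level, and nothing in the rules bounds that level.

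When an upper bound on the energy is given, the game unfolds into a finite mean-payoff game and is \cc{EXPTIME}-complete~\cite{BMRLL}. Without one, the unfolding is infinite. Larsen, Laursen and Zimmermann~\cite{LLZ} showed that $P_0$ can achieve some finite average exactly when he can bound the energy, which is decidable in \cc{2EXPTIME}~\cite{JLR}. The problem with a given threshold was then proved decidable by Bouyer, Hofman, Markey, Randour and Zimmermann~\cite{BHMRZ}. They extract short cycles of low average from a winning strategy, connect them by reachability strategies, and obtain a doubly-exponential bound on the energy. Solving the resulting finite game gives a \cc{2EXPTIME} algorithm. They also derive \cc{EXPSPACE}-hardness from Hunter's work on succinct one-counter games~\cite{Hunter}, and leave the gap open. To our knowledge it has remained so. Faster algorithms for finite mean-payoff games cannot close it, because the finite game has doubly-exponential size.

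\paragraph{Our Contribution.}
Let $m=|S|\cdot W$. Table~\ref{tab} summarizes our results on finite graphs.

First, we solve the threshold problem in space polynomial in $m$ and in the \emph{number of digits} of the threshold (Theorem~\ref{thm:main}). The problem is thus \cc{EXPSPACE}-complete, and the optimal threshold is computable in exponential space. We work with the strategies of~$P_1$, and show that he wins exactly when the infinite unfolding carries a \emph{bounded} labelling that satisfies local constraints. Such a labelling can be guessed one energy level at a time.

Second, we show that $P_0$ has an optimal strategy that keeps the energy at most $2^{5m}$ (Theorem~\ref{thm:bound}). Unlike the bound of~\cite{BHMRZ}, this one does not depend on the threshold. It is tight, for both energy and memory, up to the constant in the exponent (Theorem~\ref{thm:memory}).

Third, we prove that the one-player problem is \cc{PSPACE}-complete (Theorem~\ref{thm:one}), closing the gap left in~\cite{BMRLL}.

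Fourth, we decide pushdown games whose payoff is the average stack height (Theorem~\ref{thm:pda}), a question raised in the conclusion of~\cite{BHMRZ}. One-player average stack costs were studied in~\cite{MO}. With bounded weights of either sign in place of the height, pushdown mean-payoff games are undecidable~\cite{CV12}.

Several ingredients come from earlier work. From~\cite{BHMRZ} we take the unfolding, and the idea of exploiting the finite number of configurations below the threshold. Our labellings are energy progress measures in the sense of Brim et al.~\cite{BCDGR}. Scanning counter values with a sliding window is used for countdown games by Jan\v{c}ar, Osi\v{c}ka and Sawa~\cite{JOS}, and is related to Serre's solution of one-counter parity games~\cite{Serre}. The paper~\cite{JOS} also obtains doubly-exponential periods from recurrences, and Section~\ref{sec:memory} follows that approach. The counter programs of Section~\ref{sec:one} adapt the counter-stack automata of Fearnley and Jurdzi\'nski~\cite{FJ}. There, our contribution is to replace their upper bounds on the counter by a single constraint on its average.

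\begin{table}[t]\centering
\begin{tabular}{l@{\qquad}l@{\qquad}l}\toprule
 & Previously \cite{BMRLL,BHMRZ} & This paper\\\midrule
Two players & \cc{EXPSPACE}-hard, in \cc{2EXPTIME} & \cc{EXPSPACE}-complete\\
Two players, unary weights & in \cc{2EXPTIME} & \cc{PSPACE}-complete\\
One player & \cc{NP}-hard, in \cc{PSPACE} & \cc{PSPACE}-complete\\
Energy and memory & at most $2^{\mathrm{poly}(|S|,W,t_1,t_2)}$ & $2^{\Theta(|S|\cdot W)}$\\\bottomrule
\end{tabular}
\medskip
\caption{Lower-bounded average-energy games with threshold $t_1/t_2$ in binary. When the weights and the threshold are both unary, the bound of~\cite{BHMRZ} is \cc{EXPTIME}.}\label{tab}
\end{table}

\section{Preliminaries}

\paragraph{Graph games.}
A \emph{game} $G=(S_0,S_1,E)$ has a finite set of states $S=S_0\uplus S_1$, an initial state $s_\init$, and edges $E\subseteq S\times\{-W,\dots,W\}\times S$, where $W\ge1$. Each state has an outgoing edge, and $P_i$ chooses the edge at states of $S_i$. A \emph{play} is an infinite path from $s_\init$. We put $m=|S|\cdot W$.

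\paragraph{Payoffs and strategies.}
The \emph{energy level} $c_n$ of a play is the sum of its first $n$ weights. Its \emph{payoff} is $\infty$ if some $c_n$ is negative, and $\limsup_n\frac1n\sum_{i=1}^n c_i$ otherwise. A \emph{strategy} chooses a player's moves as a function of the history, and its \emph{outcomes} are the plays that follow it. It has \emph{memory} $\mu$ if its choices depend only on the current state of the game and on the state of a deterministic $\mu$-state automaton that reads the edges played.

\paragraph{Decision problem.}
A \emph{threshold} is a fraction $t=t_1/t_2\ge0$. We write $\|t\|$ for the total number of binary digits of $t_1$ and $t_2$. Player $P_0$ \emph{wins $t$} if he has a strategy whose outcomes all have payoff at most~$t$. The \emph{AEL threshold problem} asks whether he does. Numbers are in binary unless stated otherwise. The \emph{value} $\val(G)$ is the infimum of the thresholds that $P_0$ wins, with $\inf\emptyset=\infty$.

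\paragraph{Arenas with heights.}
An \emph{arena} $\A$ is a countable directed graph on $V=V_0\uplus V_1$, with a \emph{height} function $h\colon V\to\N\cup\{\infty\}$ and an initial vertex $v_\init$ of height~$0$. We require that every vertex have a finite, non-zero number of successors, and that each set $V^{\le x}=\{v\mid h(v)\le x\}$, for real $x$, be finite. A play $v_0v_1\cdots$ has payoff $\limsup_n\frac1n\sum_{i<n}h(v_i)$. Winning $t$ is defined as before. For $U\in\N$, player $P_0$ \emph{wins $(t,U)$} if he wins $t$ with a strategy whose outcomes stay in $V^{\le U}$.

The \emph{unfolding} of $G$ is the arena on $S\times\Z$ with initial vertex $(s_\init,0)$ and an edge $(s,c)\to(s',c+w)$ for each $(s,w,s')\in E$. The vertex $(s,c)$ belongs to the owner of $s$. Its height is $c$ if $c\ge0$, and $\infty$ otherwise. Plays of $G$ and of its unfolding correspond and have equal payoffs, so we identify the two.

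\paragraph{Finite arenas.}
We use the positional determinacy of mean-payoff games~\cite{EM}, in the following form. In a finite arena with finite heights, there are a number $\nu$ and positional strategies $\sigma$ of $P_0$ and $\tau$ of $P_1$ such that:
\begin{itemize}
\item every cycle reachable under $\sigma$ has average height at most $\nu$;
\item every cycle reachable under $\tau$ has average height at least $\nu$.
\end{itemize}
In particular, $\nu$ is the average height of the simple cycle reached when both strategies are played.

We apply this to the \emph{truncation} $\A_U$, in which all vertices outside $V^{\le U}$ are merged into an absorbing sink of some finite height larger than $U$ and $t$. Player $P_0$ wins $(t,U)$ in $\A$ exactly when $\nu\le t$ in $\A_U$. In that case $\sigma$ witnesses it.

\section{Equivalence with a Bounded Labelling Problem}\label{sec:cert}

Fix an arena and a threshold $t=t_1/t_2$. Define
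\[
L=|V^{\le t}|,\qquad D=L(t_1+1)+1,\qquad K=L(Dt_1+1),\qquad H=\lfloor (L+1)t\rfloor .
\]
The \emph{gain} of a vertex $v$ of finite height is
\[
g(v)=D\,(t_2h(v)-t_1)-1 .
\]
The gain measures the excess over the threshold, minus a small charge per step. The charge will keep the average strictly above~$t$, and $D$ is large enough that cycles of average above $t$ can pay it.

\begin{lemma}\label{lem:gain}
Let $X$ be a finite set of vertices of finite height, and let $g(X)=\sum_{v\in X}g(v)$.
\begin{enumerate}
\item $g(X)\ge-K$.
\item If $X$ is non-empty and has average height greater than $t$, then $g(X)\ge0$.
\item If $H<h(v)<\infty$, then $g(v)\ge K$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $h(v)>t$, then $t_2h(v)-t_1\ge1$ and $g(v)\ge0$. There are only $L$ other vertices, each of gain at least $-(Dt_1+1)$. This proves~1.

For~2, the integer $a=\sum_{v\in X}(t_2h(v)-t_1)$ is at least~$1$. If $j$ vertices of $X$ have height above $t$, then $a\ge j-Lt_1$. Hence $|X|\le j+L\le a+D-1\le aD$, and $g(X)=aD-|X|\ge0$.

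For~3, we have $t_2h(v)>(L+1)t_1$, so $g(v)\ge D(Lt_1+1)-1\ge DLt_1+L=K$.\qed
\end{proof}

A \emph{labelling} is a map $f\colon V\to\{0,\dots,K\}\cup\{\top\}$. Let $v$ have finite height and $f(v)\ne\top$. A successor $u$ of $v$ is \emph{affordable} if
\[
f(u)\neq\top\quad\text{and}\quad f(u)\le f(v)+g(v).
\]
The labelling is \emph{consistent} at a vertex $v$ of finite height if one of the following holds:
\begin{itemize}
\item $f(v)=\top$;
\item $v\in V_1$ and some successor is affordable;
\item $v\in V_0$ and all successors are affordable.
\end{itemize}
A \emph{$U$-certificate} is a labelling with $f(v_\init)\ne\top$ that is consistent on $V^{\le U}$. It is a \emph{certificate} if it is consistent at all vertices of finite height.

By Lemma~\ref{lem:gain}(3), the inequality in the definition of affordability holds automatically when $h(v)>H$. Therefore:
\begin{equation}\label{eq:high}
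\text{above height $H$, consistency depends only on which labels equal $\top$.}
\end{equation}

\begin{lemma}\label{lem:sound}
If there is a certificate, then $P_0$ does not win $t$.
\end{lemma}

\begin{proof}
Let $P_1$ choose affordable successors for as long as the height is finite, and fix any strategy of $P_0$. If the resulting play $v_0v_1\cdots$ meets a vertex of infinite height, its payoff is $\infty$. Otherwise every move is affordable, so $\sum_{i<n}g(v_i)\ge f(v_n)-f(v_0)\ge-K$ for all $n$. This gives
\[
\frac1n\sum_{i<n}h(v_i)\ \ge\ t+\frac{1-K/n}{Dt_2},
\]
and the payoff exceeds $t$.\qed
\end{proof}

\begin{lemma}\label{lem:complete}
If $P_0$ does not win $(t,U)$, then there is a $U$-certificate.
\end{lemma}

\begin{proof}
Take a positional strategy $\tau$ of $P_1$ in $\A_U$ under which all reachable cycles have average height above~$t$. View it in $\A$, reading a move to the sink as a move to some successor outside $V^{\le U}$. Let $Z$ be the set of vertices reachable from $v_\init$ under $\tau$ without leaving $V^{\le U}$.

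Set $f=\top$ on $V^{\le U}\setminus Z$, and $f=0$ outside $V^{\le U}$. For $v\in Z$, set
\[
f(v)=\max\Bigl(-\sum_{i<n}g(v_i)\Bigr),
\]
where the maximum ranges over the paths $v_0\cdots v_{n-1}$ in $Z$ that start at $v$ and follow $\tau$. The empty path is included and contributes~$0$. By Lemma~\ref{lem:gain}(2), deleting a simple cycle from a path does not decrease its contribution. By Lemma~\ref{lem:gain}(1), a path without repetitions contributes at most $K$. So the maximum exists and lies in $\{0,\dots,K\}$.

Let $v\in Z$, and let $u$ be a successor allowed by $\tau$. Either $u\in Z$ or $h(u)>U$, so $f(u)\ne\top$. Prepend $v$ to a maximizing path for $u$ in the first case, and to the empty path in the second. This shows $f(v)\ge f(u)-g(v)$, so $u$ is affordable.\qed
\end{proof}

\begin{proposition}\label{prop:general}
In every arena, the following are equivalent: (a)~$P_0$ wins $t$; (b)~$P_0$ wins $(t,U)$ for some $U$; (c)~there is no certificate.
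\end{proposition}

\begin{proof}
Clearly (b) implies (a), and (a) implies (c) by Lemma~\ref{lem:sound}. If (b) fails, Lemma~\ref{lem:complete} gives a $U$-certificate for each $U$. Their common range is finite and $V$ is countable, so a subsequence converges pointwise as $U\to\infty$. Consistency at a vertex involves finitely many labels, so the limit is a certificate.\qed
\end{proof}

\section{An Exponential-space Algorithm}\label{sec:algo}

We now work in the unfolding of a game $G$, where $L=|S|(\lfloor t\rfloor+1)$. The \emph{column} of a labelling $f$ at level $c\in\Z$ is $F_c=(f(s,c))_{s\in S}$. Consistency at all vertices of a level $c\ge0$ depends only on $c$ and on $F_{c-W},\dots,F_{c+W}$. By~\eqref{eq:high}, the condition on these columns is the same for all $c>H$.

\subsection{Pumping Certificates}

\begin{proposition}\label{prop:pump}
Let $U_t=H+4^m+W$. The following are equivalent: (a)~$P_0$ wins $t$; (b)~$P_0$ wins $(t,U_t)$; (c)~there is no $U_t$-certificate.
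\end{proposition}

\begin{proof}
Again (b) implies (a), and (c) implies (b) by Lemma~\ref{lem:complete}. By Lemma~\ref{lem:sound}, it remains to turn a $U_t$-certificate $f$ into a certificate.

At all levels above $H$, replace every label other than $\top$ by $0$. This preserves consistency above $H$ by~\eqref{eq:high}. It also preserves consistency at the other levels, where it can only lower the labels of successors.

For $c>H$, the \emph{window} $(F_c,\dots,F_{c+2W-1})$ now takes at most $2^{2W|S|}=4^m$ values. So there are levels $a,b$ with $H<a<b\le H+1+4^m$ that have equal windows. Put $p=b-a$, and define new columns by
\[
F'_c=F_c\ \text{ for } c<b,\qquad F'_c=F'_{c-p}\ \text{ for } c\ge b .
\]
Since the two windows are equal, induction on $c$ gives $F'_c=F_c$ for all $c<b+2W$.

We check consistency by induction on $c\ge0$. If $c<b+W$, then $c\le U_t$ and the columns $F'_{c-W},\dots,F'_{c+W}$ are those of $f$, so consistency is inherited. If $c\ge b+W$, these columns equal the corresponding ones around level $c-p$. Since $c-p>H$, consistency at $c$ follows from consistency at $c-p$. The label of $(s_\init,0)$ is unchanged, so we have a certificate.\qed
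\end{proof}

\subsection{Bounding the Energy Independently of the Threshold}

The next lemma is a quantitative form of the main lemma of~\cite{LLZ}.

\begin{lemma}\label{lem:cut}
If $P_0$ wins some threshold, then he can keep the energy in $\{0,\dots,4^m-1\}$.
\end{lemma}

\begin{proof}
Call a set $Y\subseteq S\times\N$ \emph{safe} if it is finite, it contains $(s_\init,0)$, each of its $P_0$-vertices has a successor in $Y$, and each of its $P_1$-vertices has all its successors in $Y$. Player $P_0$ can stay in a safe set forever. By Proposition~\ref{prop:pump} a safe set exists, namely the set of vertices visited by a strategy winning $(t,U_t)$. Choose one whose highest level $M$ is minimal, and put $Y_c=\{s\mid(s,c)\in Y\}$ for $c\in\Z$.

Suppose $M\ge4^m$. Then the windows $(Y_c,\dots,Y_{c+2W-1})$ coincide at two levels $0\le a<b\le M$. Define
\[
Y'_c=Y_c\ \text{ for } c<a+2W,\qquad Y'_c=Y_{c+b-a}\ \text{ for } c\ge a .
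\]
The two cases agree where they overlap. Any $2W+1$ consecutive columns of $Y'$ fall entirely under one case, so they are also consecutive columns of $Y$. Moreover $Y'_c=Y_c$ for $c\le0$. Hence $Y'$ is safe. Its highest level is $M-(b-a)$, a contradiction.\qed
\end{proof}

\begin{theorem}\label{thm:bound}
If $\val(G)$ is finite, then it is a rational smaller than $4^m$, with denominator at most $2^{6m}$. Moreover, $P_0$ wins $\val(G)$ with a strategy that keeps the energy at most $2^{5m}$ and has memory $2^{5m}+1$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:cut} gives $\val(G)<4^m$. For $t\le4^m$ we have $L\le m(4^m+1)$, and hence
\[
U_t\le m\,16^m+(m+2)4^m+m\le 2^{5m}.
\]
Consider the truncation at $2^{5m}$, with its number $\nu$ and its strategy $\sigma$. By Proposition~\ref{prop:pump}, $P_0$ wins a threshold $t\le4^m$ exactly when $\nu\le t$. So $\val(G)=\nu$, and $\sigma$ achieves this value while avoiding the sink. To play $\sigma$ in $G$, it suffices to remember the energy level. Finally, $\nu$ is the average of a simple cycle with at most $|S|(2^{5m}+1)\le2^{6m}$ vertices.\qed
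\end{proof}

\subsection{The Algorithm}

\begin{theorem}\label{thm:main}
The AEL threshold problem is decidable in space $O\bigl(m^2(\|t\|+\log|S|)^2\bigr)$, and $\val(G)$ is computable in space polynomial in $m$. In particular, the AEL threshold problem is \cc{EXPSPACE}-complete.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:pump}, it suffices to decide whether a $U_t$-certificate exists. We guess the columns $F_{-W},\dots,F_{U_t+W}$ in order, and keep only the last $2W+1$ of them. We check that $F_0(s_\init)\ne\top$, and we check consistency at each level $c\in\{0,\dots,U_t\}$ as soon as $F_{c+W}$ has been guessed.

At most $3m$ labels are stored, each of $O(\log(K+2))=O(\|t\|+\log|S|)$ bits. The current level and its gain take $O(m+\|t\|)$ bits. So the procedure runs in nondeterministic space $O(m(\|t\|+\log|S|))$, and Savitch's theorem gives the first claim.

To compute the value, run this algorithm on every fraction in $[0,4^m]$ with denominator at most $2^{6m}$. Each has $O(m)$ digits. Return the least fraction that $P_0$ wins, or $\infty$ if there is none. This is correct by Theorem~\ref{thm:bound}.

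Since $m$ is at most exponential in the input size, the threshold problem is in \cc{EXPSPACE}. It is \cc{EXPSPACE}-hard, already for $t=0$, by~\cite{BHMRZ}.\qed
\end{proof}

In particular, whether $P_0$ wins some threshold can be decided in \cc{EXPSPACE}. This improves the \cc{2EXPTIME} bound of~\cite{LLZ}.

\section{Lower Bounds for Memory and for Unary Weights}\label{sec:memory}

A \emph{recurrence of span $W$} defines predicates $x_1,\dots,x_n$ on $\N$. Each $x_i(c)$ is given by a Boolean formula whose atoms have one of three forms:
\begin{itemize}
\item $c\ge a$, with $1\le a\le W$;
\item $x_j(c-a)$, with $1\le a\le W$, which is false when $c<a$;
\item $x_j(c)$, with $j<i$.
\end{itemize}
Its \emph{size} is the total number of atoms and connectives.

\begin{lemma}\label{lem:rec}
From a recurrence of span $W$ and size $r$, one can build in polynomial time a game with $O(r)$ states and edges and weights in $[-W,W]$, such that $P_0$ wins the threshold $W$ exactly when $x_n(c)$ holds for some~$c$. If $c^*$ is the least such $c$, then every winning strategy reaches energy at least $c^*$ and needs memory greater than $c^*$.
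\end{lemma}

\begin{proof}
Write each defining formula and its negation in negation normal form, and create a state for each subformula. Conjunctions belong to $P_1$, and all other states to $P_0$. Conjunctions and disjunctions have edges of weight $0$ to their operands.

Add a state \textsf{stop} with a loop of weight $0$, and a state \textsf{drain} with a loop of weight $-1$ and an edge of weight $0$ to \textsf{stop}. At energy $c\ge0$, player $P_0$ always wins from \textsf{drain}, and he wins from \textsf{stop} exactly when $c\le W$. Literals get the following edges, where $a=0$ is allowed in the last two items:
\begin{itemize}
\item $c\ge a$ has an edge of weight $-a$ to \textsf{drain};
\item $c<a$ has an edge of weight $W+1-a$ to \textsf{stop};
\item $x_j(c-a)$ has an edge of weight $-a$ to the formula of $x_j$;
\item $\neg x_j(c-a)$ has an edge of weight $-a$ to the negated formula of $x_j$ and, if $a\ge1$, an edge of weight $W+1-a$ to \textsf{stop}.
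\end{itemize}
Then $P_0$ wins from a subformula at energy $c\ge0$ exactly when it is true at $c$. This follows by induction on $c$, then on the index of the predicate being defined, then on the subformula. It uses that a finite prefix with non-negative levels does not affect the payoff.

The initial state belongs to $P_0$. It has a loop of weight $1$ and an edge of weight $0$ to the formula of $x_n$. Looping forever has payoff $\infty$, so a winning strategy must leave at a level $c$ where $x_n(c)$ holds. If a strategy with memory $\mu$ ever leaves the loop, it does so after fewer than $\mu$ iterations.\qed
\end{proof}

\begin{theorem}\label{thm:memory}
For all $k,W\ge1$, there is a game with $O(k)$ states and edges and weights in $[-W,W]$, in which $P_0$ wins the threshold $W$, but every winning strategy needs energy and memory greater than $2^{kW}$.
\end{theorem}

\begin{proof}
We spread a binary counter of $kW$ bits over $W$ consecutive levels. For $0\le r<k$, and with $\oplus$ denoting exclusive or, define
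\begin{align*}
\mathit{first}(c)&=(c<1)\vee \mathit{first}(c-W), &
\mathit{div}_0(c)&=\mathit{first}(c)\vee\mathit{div}_k(c-1),\\
\mathit{bit}_r(c)&=(c\ge W)\wedge\bigl(\mathit{bit}_r(c-W)\oplus\mathit{div}_r(c)\bigr), &
\mathit{div}_{r+1}(c)&=\mathit{div}_r(c)\wedge\neg\mathit{bit}_r(c),\\
\mathit{full}(c)&=(c\ge W)\wedge\mathit{div}_k(c), &
\mathit{goal}(c)&=\mathit{first}(c)\wedge\mathit{full}(c-1).
\end{align*}
In the order $\mathit{first},\mathit{div}_0,\mathit{bit}_0,\mathit{div}_1,\dots,\mathit{div}_k,\mathit{full},\mathit{goal}$, this is a recurrence of span $W$ and size $O(k)$.

Write $c=jW+i$ with $0\le i<W$, and number the bits of $j$ from~$0$. For $j\ge1$, bit $p$ of $j$ differs from bit $p$ of $j-1$ exactly when $2^p$ divides $j$. It follows by induction that $\mathit{first}(c)$ means $i=0$, that $\mathit{bit}_r(c)$ is bit $ik+r$ of $j$, and that $\mathit{div}_r(c)$ means that $2^{ik+r}$ divides~$j$. Hence $\mathit{goal}(c)$ holds exactly when $c=(j+1)W$ for a positive multiple $j$ of $2^{kW}$. Apply Lemma~\ref{lem:rec}.\qed
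\end{proof}

Thus the exponent in Theorem~\ref{thm:bound} is optimal up to a constant factor. For $k=1$ the game has a description of $O(\log W)$ bits, so the worst-case memory for inputs of size $n$ is $2^{2^{\Theta(n)}}$.

\begin{corollary}
With unary weights, the AEL threshold problem is \cc{PSPACE}-complete, whether the threshold is written in unary or in binary.
\end{corollary}

\begin{proof}
Membership follows from Theorem~\ref{thm:main}. Non-emptiness of alternating finite automata over a one-letter alphabet is \cc{PSPACE}-hard~\cite{Holzer,JS}. For such an automaton, the predicates ``the word of length $c$ is accepted from state $q$'' form a recurrence of span~$1$. Apply Lemma~\ref{lem:rec}, listing the initial state last.\qed
\end{proof}

\section{PSPACE-hardness for One Player}\label{sec:one}

We now consider games with $S_1=\emptyset$. We first evaluate a quantified Boolean formula by a program with nested zero tests. We then simulate the program by a game in which violating a test raises the average too much.

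\subsection{Programs with Nested Tests}

A \emph{program} is a finite graph without dead ends whose edges add vectors in $\Z^k$ to integer counters $x_1,\dots,x_k$. Each node $q$ has a \emph{level} $\ell(q)\in\{0,\dots,k\}$, and the initial node $q_\init$ has level~$0$. A \emph{round} is a path from $q_\init$ to its next visit, executed with all counters initially zero. It is \emph{valid} if, whenever it takes an edge from a node $q$, all counters $x_j$ with $j>\ell(q)$ are zero.

\begin{lemma}\label{lem:prog}
From a formula $\Phi=\forall u_1\exists v_1\cdots\forall u_n\exists v_n\,\varphi$ with $\varphi$ in 3-CNF, one can compute in polynomial time a program and a number $N$, in binary, such that:
\begin{enumerate}
\item if $\Phi$ is true, there is a valid round of length at most $N$ in which the counters stay non-negative and end at zero;
\item if $\Phi$ is false, there is no valid round.
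\end{enumerate}
\end{lemma}

\begin{proof}
The counters are, in this order, $y_1,\hat u_1,\hat v_1,\dots,y_n,\hat u_n,\hat v_n$, followed by a counter $z_C$ for each clause $C$. The instruction $\mathrm{check}(x)$ passes through a node whose level requires $x$ and all later counters to be zero. All other nodes except $q_\init$ have level $k$. From $q_\init$ the program goes to \textsf{Leaf}, and from $\mathsf{Up}_0$ it returns to $q_\init$.
\begin{description}
\item[\textsf{Leaf}:] For each variable, choose a truth value. If it is true, increment the variable's counter. In either case, increment $z_C$ for each clause $C$ containing the literal made true. Then subtract $1$, $2$ or $3$ from each $z_C$, check the first clause counter, and go to $\mathsf{Up}_n$.
\item[$\mathsf{Up}_i$, for $1\le i\le n$:] Subtract $0$ or $2^{n-i}$ from $\hat v_i$. Then choose one of two branches.
\begin{description}
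\item[Left:] $\mathrm{check}(\hat u_i)$; increment $y_i$; go to \textsf{Leaf}.
\item[Right:] subtract $2^{n-i}$ from $\hat u_i$; decrement $y_i$; $\mathrm{check}(y_i)$; go to $\mathsf{Up}_{i-1}$.
\end{description}
\end{description}

Suppose $\Phi$ is true. Traverse the tree of a winning existential strategy depth-first, exploring $u_i=\text{false}$ before $u_i=\text{true}$. Execute \textsf{Leaf} once for each leaf of the tree. After finishing a subtree below $v_i$, execute $\mathsf{Up}_i$, going left if $u_i$ is false and right otherwise. Always subtract the amount that the counter currently holds. This gives the round of item~1, with $N$ equal to $2^n$ times a polynomial.

For item~2, consider a valid round. An \emph{$i$-piece} is a part of it that starts at \textsf{Leaf}, with all counters after $\hat v_i$ zero (all counters, if $i=0$), and ends at the next visit to $\mathsf{Up}_i$. We claim that an $i$-piece executes \textsf{Leaf} exactly $2^{n-i}$ times, that all the assignments it chooses satisfy $\varphi$, and that their restrictions to $u_{i+1},v_{i+1},\dots,u_n,v_n$ are the plays of an existential strategy for these variables.

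For $i=n$, this is the check on the clause counters. Assume the claim for some $i\ge1$. An $(i-1)$-piece consists of $i$-pieces, each followed by an execution of $\mathsf{Up}_i$. All these executions go left, except the last. The check on $y_i$ forces exactly one left branch, so there are two $i$-pieces. Each starts with $\hat u_i=\hat v_i=0$ and chooses $2^{n-i}$ assignments. Both checks in $\mathsf{Up}_i$ cover $\hat u_i$ and $\hat v_i$. Hence $v_i$ is constant on each piece, while $u_i$ is false throughout the first and true throughout the second. This proves the claim for $i-1$. For $i=0$, the claim implies that $\Phi$ is true.\qed
\end{proof}

\subsection{Enforcing Tests with the Average}

Take the program of Lemma~\ref{lem:prog}, and let $A\ge1$ bound the absolute values of its updates. Set
\[
N'=12N^2A,\qquad B=4N'A,\qquad R=N'B^k,\qquad M=B^{k+1},\qquad t=M^3 .
\]
We encode a vector $\mathbf x$ by $[\mathbf x]=\sum_{j=1}^k x_jB^j$. If $x_j=0$ for all $j>\ell$, then
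\begin{equation}\label{eq:enc}
\bigl|[\mathbf x]\bigr|\le 2B^\ell\max_j|x_j| .
\end{equation}
For a program edge from $q$ to $q'$ with update $\mathbf u$, put $w=[\mathbf u]$ and $d=B^{k-\ell(q)}-1$. Note that $|w|\le R<M/2$. We replace the edge by a gadget with three fresh states:
\[
q\xrightarrow{\ dM\ }a_1\xrightarrow{\ w\ }a_2\xrightarrow{\ \theta\ }a_3\xrightarrow{\ -\theta\ }q',
\qquad\text{with a loop of weight $-M$ on $a_1$.}
\]
The integer $\theta\ge0$ is chosen below. The intended traversal takes the loop $d$ times, so that the energy on entry is counted $d$ additional times in the average. The game $G$ consists of these gadgets and starts at $q_\init$.

The \emph{excess} of a path is the sum, over its edges, of the energy after the edge minus $t$. To compute it for any number of loop iterations, we use the potential
\[
\Psi(e)=\frac{e\,(e-M-2t)}{2M}.
\]
Let $\chi=1$ if $q'=q_\init$, and $\chi=0$ otherwise.

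\begin{lemma}\label{lem:gadget}
One can compute in polynomial time an integer $\theta\ge0$ such that every traversal of the gadget that enters with energy $e$ and exits with energy $e'$ has excess
\[
\Psi(e)-\Psi(e')+\mathrm{cost}-\chi R,\qquad\text{where}\quad \mathrm{cost}=B^{k-\ell(q)}e+\lambda e'+\beta,
\]
for constants $\lambda\in[2,4]$ and $\beta\in[B^k,B^k+1)$ that depend only on the gadget.
\end{lemma}

\begin{proof}
Direct calculation gives
\[
\Psi(y)-\Psi(y-M)=y-M-t\qquad\text{and}\qquad\Psi(y+z)=\Psi(y)+\Psi(z)+yz/M .
\]
By the first identity, the loop iterations have total excess $\Psi(e+dM)-\Psi(e'-w)$. The other four edges have total excess $e+dM+3e'+\theta-4t$. By the second identity, the sum is
\[
\Psi(e)-\Psi(e')+(d+1)e+(3+w/M)e'+\kappa+\theta,
\]
where
\[
\kappa=dM-4t+\Psi(dM)-\Psi(-w)=\frac{d(d+1)M}{2}-\Bigl(d+4+\frac wM\Bigr)t-\frac{w(w+M)}{2M}.
\]
Since $d+1\le M$ and $|w|\le M$, we have $\kappa\le M^3/2-3M^3+M\le-R$. So $\theta=\lceil B^k-\chi R-\kappa\rceil$ is non-negative. Take $\lambda=3+w/M$ and $\beta=\kappa+\theta+\chi R$.\qed
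\end{proof}

\begin{theorem}\label{thm:one}
The one-player AEL threshold problem is \cc{PSPACE}-complete.
\end{theorem}

\begin{proof}
Membership is proved in~\cite{BMRLL}. All numbers in $G$ have polynomially many digits, so it suffices to show that $P_0$ wins $t$ exactly when $\Phi$ is true.

Suppose $\Phi$ is true. Follow the round of Lemma~\ref{lem:prog}(1), taking the loop $d$ times in each gadget. The energy at program nodes encodes the counters, so the energy stays non-negative throughout and returns to~$0$. By~\eqref{eq:enc}, each traversal has $e\le2NAB^{\ell(q)}$ and $e'\le2NAB^k$. Its cost is therefore at most $12NAB^k$, and the whole round costs at most $R$. The potentials cancel and the last gadget subtracts $R$, so the round has excess at most~$0$. Repeating it forever wins $t$.

Conversely, suppose $P_0$ wins $t$. By Proposition~\ref{prop:pump} and positional determinacy, the unfolding has a reachable cycle with non-negative levels and excess at most~$0$. This cycle cannot use only a loop of weight $-M$, so it is a concatenation of complete traversals. By Lemma~\ref{lem:gadget}, their total cost is at most $R$ times the number of visits to $q_\init$. Each cost is at least $B^k>0$. Hence the cycle visits $q_\init$, and some segment between consecutive visits has cost at most $R$.

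We show that this segment follows a valid round. It has at most $R/B^k=N'$ traversals, and each satisfies
\begin{equation}\label{eq:small}
0\le e\le N'B^{\ell(q)}\le R\qquad\text{and}\qquad 0\le e'\le R .
\end{equation}
The energy at a program node is always a multiple of $B$. Since $\ell(q_\init)=0$ and $N'<B$, the segment starts with energy~$0$. In each traversal, $e'-e-w$ is a multiple of $M$ of absolute value at most $2R<M$, so $e'=e+w$. Thus the energy at each program node is $[\mathbf x]$, where $\mathbf x$ is the sum of the updates so far. Also, every entry of $\mathbf x$ has absolute value at most $N'A=B/4$.

Suppose an edge is taken from $q$ while the last non-zero entry of $\mathbf x$ has index $j>\ell(q)$. Applying~\eqref{eq:enc} to the earlier entries gives $|e|\ge B^j-B^j/2>N'B^{\ell(q)}$, which contradicts~\eqref{eq:small}. The round is therefore valid, and $\Phi$ is true by Lemma~\ref{lem:prog}(2).\qed
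\end{proof}

\section{Pushdown and Multi-dimensional Games}

\paragraph{Average stack height.}
A \emph{pushdown game} $\mathcal P$ has control states $Q=Q_0\uplus Q_1$, a stack alphabet $\Sigma$, and finitely many rules. A rule reads the state and the top symbol (or sees that the stack is empty). It changes the state, and it pushes one symbol, pops one symbol, or leaves the stack unchanged. We assume that some rule always applies, and that the stack is initially empty. With $h(q,\alpha)=|\alpha|$, the configurations $Q\times\Sigma^*$ form an arena.

\begin{theorem}\label{thm:pda}
Whether $P_0$ wins $t$ in a pushdown game $\mathcal P$ is decidable in time $2^{\mathrm{poly}(|\mathcal P|,\lfloor t\rfloor,\|t\|)}$. The problem is thus in \cc{2EXPTIME}, and it is \cc{EXPTIME}-complete for unary thresholds. If $P_0$ wins, he can do so with a bounded stack.
\end{theorem}

\begin{proof}
The last claim is Proposition~\ref{prop:general}. By the same proposition, it suffices to decide whether a certificate exists. Here $L\le|Q|(|\Sigma|+1)^{\lfloor t\rfloor}$, so $K$ and $H$ have $\mathrm{poly}(|\mathcal P|,\lfloor t\rfloor,\|t\|)$ digits.

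A labelling assigns a column $F_\alpha\colon Q\to\{0,\dots,K,\top\}$ to each stack content $\alpha$. The \emph{type} of $\alpha$ is $(a,j,F^-,F_\alpha)$, where $a$ is its top symbol or an emptiness marker, $j=\min(|\alpha|,H+1)$, and $F^-$ is the column of $\alpha$ with its top symbol removed (arbitrary if $\alpha$ is empty). By~\eqref{eq:high}, consistency at all configurations with stack $\alpha$ depends only on this type and on the columns $F_{\alpha b}$ for $b\in\Sigma$.

Let $\mathcal T$ be the largest set of types with the following property. For each $(a,j,F^-,F)\in\mathcal T$, there are columns $(F^b)_{b\in\Sigma}$ that make it consistent and satisfy $(b,\min(j+1,H+1),F,F^b)\in\mathcal T$ for all $b$. The types occurring in a certificate have this property, so they lie in $\mathcal T$. Conversely, any empty-stack type in $\mathcal T$ extends, height by height, to a labelling that is consistent everywhere. So a certificate exists exactly when $\mathcal T$ contains an empty-stack type whose own column is not $\top$ at the initial state.

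We compute $\mathcal T$ by repeatedly deleting types that violate the property. There are at most $(|\Sigma|+1)(H+2)(K+2)^{2|Q|}$ types, and $(K+2)^{|Q||\Sigma|}$ choices of columns to try for each. This gives the time bound.

For hardness, reachability of a control state in a pushdown game is \cc{EXPTIME}-hard~\cite{Wal}. Simulate such a game above one extra stack symbol. Once the target is reached, and only then, empty the stack and loop. Then $P_0$ wins the threshold $0$ exactly when he can force the target.\qed
\end{proof}

\paragraph{Several dimensions with both bounds.}
One more gap in~\cite{BHMRZ} concerns games with $k$ energy levels, each with a lower bound, a given upper bound and a threshold. This gap closes directly by a known algorithm. Chatterjee and Velner~\cite[Theorem~1]{CV13} decide whether a player can ensure a non-negative $\liminf$ mean payoff in all $k$ dimensions in time $O\bigl(n^2ekC(knC)^{k^2+2k+1}\bigr)$, for $n$ vertices, $e$ edges and weights of absolute value at most $C$.

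Unfold the game within its bounds. In a dimension with threshold $t_1/t_2$, give the edges leaving energy level $c$ the weight $t_1-t_2c$. Send violations of the bounds to a sink of weight $-1$ in every dimension. Then $n$, $e$ and $C$ are singly exponential and $k$ is polynomial, so the running time is singly exponential. With the hardness of the case $k=1$~\cite{BMRLL}, the problem is \cc{EXPTIME}-complete.

\section{Conclusion}

Lower-bounded average-energy games are \cc{EXPSPACE}-complete. They become \cc{PSPACE}-complete with unary weights or with a single player, and their worst-case memory requirement is $2^{\Theta(|S|\cdot W)}$. The upper bounds rest on one fact: when only finitely many vertices lie below the threshold, a win for $P_1$ has a bounded, locally checkable certificate.

For average stack height with a binary threshold, a gap remains between \cc{EXPTIME}-hardness and membership in \cc{2EXPTIME}. We also leave open the decidability of two-dimensional average-energy games without energy bounds, raised in~\cite{BHMRZ}. There, infinitely many configurations lie below the threshold, and our method does not apply.

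\end{document}
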